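# Finite Cumulant Towers and the Size of Chaos for Singular Mean-Field Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Brownian particles on the torus that interact through a singular mean-field kernel $K$. We prove that the $m$-particle correlation function is $O(N^{1-m})$ in total variation, for every $m$ and on every bounded time interval. This is the optimal order known for bounded kernels. We assume only that $K$ and $\operatorname{div}K$ belong to $H^{-1}$ and that $\operatorname{div}K$ is bounded below. For divergence-free kernels the estimates are uniform in time, so they cover the two-dimensional vortex model at every positive viscosity. The proof expands the cumulants in $1/N$ while the interaction inside each cluster is held fixed. At each order, the coefficients form a finite triangular tower of linear equations. The remainder is controlled by showing that the backward evolution of a bounded observable stays close to a $U$-statistic of bounded degree. We also obtain the rate $k/N$ for $k$-particle marginals in total variation, without any smallness condition.

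## 1. Introduction

Consider the particle system
$$
dX_t^i=\frac1N\sum_{j\ne i}K(X_t^i-X_t^j)\,dt+\sqrt2\,dW_t^i,\qquad 1\le i\le N,\tag{1.1}
$$
on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with independent initial positions of density $f_0$. Let $F_N(t)$ be its joint density and $F_{N,m}(t)$ the $m$-particle marginal. Propagation of chaos means that $F_{N,m}\to f^{\otimes m}$, where
$$
\partial_tf=\Delta f-\operatorname{div}(f\,K*f),\qquad f(0)=f_0.\tag{1.2}
$$
The deviation from independence is measured by the correlation functions, or cumulants, $G_{N,m}$. They are defined by
$$
F_{N,m}=\sum_{\pi}\prod_{A\in\pi}G_{N,|A|}(x_A),\tag{1.3}
$$
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. Connecting $m$ particles takes at least $m-1$ interactions, so one expects $G_{N,m}=O(N^{1-m})$. Estimates of this type, on the *size of chaos*, justify truncating the BBGKY hierarchy at any order.

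For bounded or smooth interactions, the expected order was proved by Paul, Pulvirenti and Simonella (2019), Duerinckx (2021), and Hess-Childs and Rowan (2025). Uniform-in-time versions are due to Bernou and Duerinckx (2024) and Xie (2024).

The basic singular example is the Biot–Savart kernel, for which (1.2) is the two-dimensional Navier–Stokes equation in vorticity form. Propagation of chaos was proved by Osada (1986) and by Fournier, Hauray and Mischler (2014). It was made quantitative by Jabin and Wang (2018), and uniform in time by Guillin, Le Bris and Monmarché (2025). Wang, Zhao and Zhu (2023) identified the Gaussian fluctuations. Wang (2024) extended the sharp local entropy rate of Lacker (2023) to this model at high viscosity.

Higher correlations are less well understood. Duerinckx and Jabin (2025) pointed out that the order $N^{1-m}$ had remained out of reach for singular interactions. For square-integrable kernels they obtained bounds of order $N^{-m/2}$ and partial refinements of them. Khoury and Jabin (2026) obtained further estimates on marginals and correlations by a duality method. The Biot–Savart kernel is not square integrable.

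In this work, we prove the optimal order for all $m$ for the first-order system (1.1). Our class of kernels contains all square-integrable kernels with divergence bounded below, and all divergence-free kernels in $H^{-1}$.

The construction follows an idea of Kurisaki (2026) in small-noise nonlinear filtering. He replaces one occurrence of the small parameter $\epsilon$ by a separate parameter $\lambda$, expands the conditional cumulants with $\lambda$ fixed, and sets $\lambda=\epsilon$ at the end. A vanishing property at high rank closes the coefficient equations into finite towers. Triangular expansions are already known for bounded mean-field interactions (Paul and Pulvirenti, 2019; Hess-Childs and Rowan, 2025). They apply the same pair interaction repeatedly, however, which is not possible at our regularity. We therefore assign the parameter $\lambda$ to the interaction inside a cluster. Every remaining singular factor is then either integrated or joins two different clusters, and both operations can be estimated.

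To control the remainder, we use the linearized correlations of Duerinckx and Jabin (2025), with time-dependent weights as in Bresch, Jabin and Soler (2025). This gives stability on short intervals only. We pass to arbitrary times through the backward equation, whose use in mean-field limits is due to Bresch, Duerinckx and Jabin (2024). The additional step here is that the maximum principle converts an $L^1$ approximation of the backward solution into an $L^2$ approximation, so the short-time estimate can be iterated.

Section 2 states the results, and Section 3 contains the setup. Section 4 constructs the towers, Section 5 proves stability, and Section 6 estimates the remainder. Section 7 treats the vortex model and Riesz kernels.

## 2. Overview of the main results

We assume that $f_0$ is a smooth positive probability density and that
$$
K\in H^{-1}(\mathbb T^d;\mathbb R^d),\qquad \operatorname{div}K\in H^{-1}(\mathbb T^d),\qquad \operatorname{div}K\ge-c_0\tag{A}
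$$
for some $c_0\ge0$. Let $I=[0,T)$. Here $T<\infty$ is arbitrary, and **$T=\infty$ is allowed if $\operatorname{div}K=0$**. For singular $K$, the density $F_N$ is defined by regularization, as explained in Section 3.1.

**Theorem 2.1.** *Under (A), for every $m\ge2$ there is a constant $C_m$ such that*
$$
\sup_{t\in I}\|G_{N,m}(t)\|_{L^1}\le C_mN^{1-m},\qquad N\ge m.
$$

**Theorem 2.2.** *Under (A), there are $p>1$ and $C$ such that, for all $1\le k\le N$ and $t\in I$,*
$$
\Big\|\frac{F_N(t)}{f(t)^{\otimes N}}\Big\|_{L^p(f(t)^{\otimes N})}\le C,\qquad
\|F_{N,k}(t)-f(t)^{\otimes k}\|_{L^1}\le C\frac kN.
$$

Theorem 2.1 follows from an expansion to all orders in $\epsilon=1/N$, stated in Theorem 6.4. It has the form
$$
\begin{array}{lcccccccc}
G_{N,1}=&f&+&\epsilon G_1^{[1]}&+&\epsilon^2G_1^{[2]}&+&\epsilon^3G_1^{[3]}&+\cdots\\
G_{N,2}=&&&\epsilon G_2^{[1]}&+&\epsilon^2G_2^{[2]}&+&\epsilon^3G_2^{[3]}&+\cdots\\
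G_{N,3}=&&&&&\epsilon^2G_3^{[2]}&+&\epsilon^3G_3^{[3]}&+\cdots
\end{array}
$$
The equation for $G_m^{[k]}$ involves $G_{m+1}^{[k]}$ and coefficients from earlier columns. Column $k$ ends at rank $k+1$ and is solved from the bottom up. The coefficients depend on $\lambda=1/N$, but they are bounded uniformly in $\lambda$.

## 3. Problem setup and preliminary results

### 3.1 Setup

Write $\epsilon=1/N$ and $\mathcal B_{ij}g=-\operatorname{div}_{x_i}(K(x_i-x_j)g)$. The forward equation of (1.1) is
$$
\partial_tF=\Delta F+\epsilon\sum_{i\ne j}\mathcal B_{ij}F.\tag{3.1}
$$
Let $K_\eta$ be the convolution of $K$ with a smooth nonnegative approximate identity. The corresponding solutions, with initial value $f_0^{\otimes N}$, satisfy
$$
\tfrac d{dt}\|F\|^2+2\|\nabla F\|^2\le c_0N\|F\|^2.
$$
Here and below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of Lebesgue measure. By compactness, a subsequence converges weakly in $L^2_{\rm loc}(I;H^1)$, and weakly in $L^2$ at every time, to a weak solution of (3.1). We let $F_N$ be any such limit.

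Marginals and cumulants pass to this weak limit, and the norms in Section 2 are lower semicontinuous. It is therefore enough to prove the estimates uniformly in $\eta$. **From now on, $K$ stands for $K_\eta$, and all constants are independent of $\eta$, $N$ and $t\in I$.** We may also assume that $N$ is large.

Let $k$ be a component of $K$, or $\operatorname{div}K$, or the reflection of one of these. Splitting the Fourier series into low and high frequencies gives, for every $\delta>0$,
$$
\|k*g\|_\infty\le\delta\|\nabla g\|+C_\delta\|g\|,\qquad
\|k*g\|_{H^s}\le\delta\|\nabla g\|_{H^s}+C_\delta\|g\|_{H^s}.\tag{3.2}
$$

For a function $\phi$ on $\mathbb T^d$, write $\phi_i=\phi(x_i)$.

**Lemma 3.1.** *Let $U,V$ be functions of finitely many variables, and put $|U|^2=\|U\|^2+\|\nabla_iU\|^2+\|\nabla_jU\|^2$.*

1. *We have $\langle U,\mathcal B_{ij}U\rangle\le\frac{c_0}2\|U\|^2$. The left side is zero if $\operatorname{div}K=0$.*
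2. *If $U$ does not depend on $x_j$, then $|\langle U,\mathcal B_{ij}V\rangle|\le\|\nabla_iU\|(\delta\|\nabla_jV\|+C_\delta\|V\|)$.*
3. *If $\ell\in\{i,j\}$ and $V$ does not depend on $x_\ell$, then $|\langle U,\mathcal B_{ij}(\phi_\ell V)\rangle|\le\|\phi\|_{C^2}|V|(\delta|U|+C_\delta\|U\|)$.*

*Proof.* The first expression equals $-\frac12\int(\operatorname{div}K)(x_i-x_j)U^2$. For (2), move the divergence onto $U$ and apply (3.2) in $x_j$. For (3), write $\mathcal B_{ij}=-K\cdot\nabla_i-\operatorname{div}K$ and apply (3.2) in $x_\ell$. In both cases, use Cauchy–Schwarz in the other variables. ∎

### 3.2 The mean-field equation

**Lemma 3.2.** *On $I$, the solution of (1.2) is bounded in every $H^s$ and is bounded below by a positive constant. If $\operatorname{div}K=0$, then $f(t)\to1$ exponentially fast in every $H^s$.*

*Proof.* Since $\operatorname{div}(K*f)\ge-c_0$, the maximum principle and the energy inequality bound $\|f\|_\infty$ and $\int_I\|\nabla f\|^2dt$. When $T=\infty$, we take $c_0=0$. The tame product estimate and (3.2) give
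$$
\|f\,K*f\|_{H^s}\le C(1+\|\nabla f\|)\|f\|_{H^s}+\tfrac14\|\nabla f\|_{H^s}.
$$
Put $y=\|f\|_{H^s}^2$. The $H^s$ energy estimate and the interpolation inequality $y\le\delta\|\nabla f\|_{H^s}^2+C_\delta$ yield
$$
y'+y\le C+C\|\nabla f\|^2y.
$$
Hence $y$ is bounded. The lower bound follows from the minimum principle, because $\operatorname{div}(K*f)$ is bounded and vanishes when $T=\infty$. If $\operatorname{div}K=0$, then $\|f-1\|$ decays exponentially by Poincaré's inequality. Interpolation gives the decay in $H^s$. ∎

An $L^2$ estimate using (3.2) shows that smooth solutions of (1.2) are unique under (A). Thus the regularized mean-field solutions converge to $f$ as $\eta\to0$.

### 3.3 Centered marginals

Put $\mu_t=f(t)^{\otimes N}$ and $Q_ig=g-f_i\int g\,dx_i$. A function is *centered* if its Lebesgue integral in each variable vanishes. For a sequence $(g_m)$ of symmetric functions and a finite set $S$, write $g_S=g_{|S|}(x_S)$. The symbol $*$ as an index denotes an additional variable.

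For a symmetric function $F$ of $N$ variables with marginals $F_m$, define the *centered marginals* $H_m=Q_1\cdots Q_mF_m$, with $H_0=\int F$. These are the linearized correlations of Duerinckx and Jabin (2025). We have
$$
F=\sum_{S\subset\{1,\dots,N\}}H_S\prod_{i\notin S}f_i.\tag{3.3}
$$

A function has *degree at most $M$* if it is a sum of functions of at most $M$ variables. Let $\Pi_m$ be the orthogonal projection in $L^2(\mu_t)$ onto the Hoeffding component of degree $m$. Dividing (3.3) by $\mu_t$ gives the Hoeffding decomposition of $F/\mu_t$. Thus, if $\kappa^{-1}\le f(t)\le\kappa$,
$$
\kappa^{-m}\binom Nm\|H_m\|^2\le\|\Pi_m(F/\mu_t)\|_{L^2(\mu_t)}^2\le\kappa^m\binom Nm\|H_m\|^2.\tag{3.4}
$$

For distinct $i,j\in S$, put
$$
\mathbf H_S^{ij}=H_S+f_iH_{S\setminus i}+f_jH_{S\setminus j}+f_if_jH_{S\setminus\{i,j\}}.
$$

**Lemma 3.3.** *If $F$ solves (3.1), then its centered marginals solve the following hierarchy with $\rho=0$:*
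$$
\begin{aligned}
\partial_tH_S={}&\Delta H_S+\epsilon\sum_{i\ne j\in S}Q_j\mathcal B_{ij}\mathbf H_S^{ij}
+(1-\epsilon|S|)\sum_{i\in S}\int\mathcal B_{i*}\mathbf H_{S\cup*}^{i*}\,dx_*\\
&-\sum_{i\in S}H_{S\setminus i}\int\mathcal B_{i*}(f_if_*)\,dx_*+\rho_S.
\end{aligned}\tag{3.5}
$$

*Proof.* Apply $\prod_{i\in S}Q_i$ to the BBGKY equation
$$
\partial_tF_S=\Delta F_S+\epsilon\sum_{i\ne j\in S}\mathcal B_{ij}F_S+(1-\epsilon|S|)\sum_{i\in S}\int\mathcal B_{i*}F_{S\cup*}\,dx_*.
$$
We have $Q_i\mathcal B_{ij}=\mathcal B_{ij}$ and $\prod_{\ell\in S\setminus\{i,j\}}Q_\ell F_S=\mathbf H_S^{ij}$. The Laplacian and the time dependence of $Q_i$ produce the additional terms $(\Delta f_i-\partial_tf_i)H_{S\setminus i}$. By (1.2), these form the last sum in (3.5). ∎

## 4. Cumulant coefficients and generating function

### 4.1 Generating function

Let $(G_m)_{m\ge1}$ be any sequence of smooth symmetric functions. Put $g_1=G_1-f$ and $g_m=G_m$ for $m\ge2$. Define
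$$
\Psi_S^{ij}=\sum_{\substack{A\subset S\\ i\in A,\ j\notin A}}G_AG_{S\setminus A},\qquad
J_S=\sum_{i\in S}\int\mathcal B_{i*}\big(G_{S\cup*}+\Psi_{S\cup*}^{i*}\big)\,dx_*.
$$
We consider the following system with two parameters $\lambda,\epsilon$ and a source $(e_m)$:
$$
\begin{aligned}
\partial_tG_S={}&\Delta G_S+J_S+\lambda\sum_{i\ne j\in S}Q_j\mathcal B_{ij}G_S\\
&+\epsilon\Big\{\sum_{i\ne j\in S}Q_j\mathcal B_{ij}\Psi_S^{ij}-|S|J_S-\sum_{\emptyset\ne A\subsetneq S}|A|\,g_AJ_{S\setminus A}\Big\}+e_S.
\end{aligned}\tag{4.1}
$$

**Lemma 4.1.** *Suppose that (4.1) holds with $\lambda=\epsilon$. Put $H_0=1$ and $H_S=\sum_\pi\prod_{A\in\pi}g_A$, where $\pi$ runs over the partitions of $S$. Then (3.5) holds with*
$$
\rho_S=\sum_{\emptyset\ne A\subset S}e_AH_{S\setminus A}.
$$

*Proof.* Associate with a sequence $(H_m)$ the formal series $Y(\varphi)=\sum_m\langle H_m,\varphi^{\otimes m}\rangle/m!$. Let $W$ and $J$ be the series of $(g_m)$ and $(J_m)$, so that $Y=e^W$. Write $\delta_x=\delta/\delta\varphi(x)$ and $\mathcal D_x=\delta_x+f(x)$. Let $\mathcal E$ multiply terms of degree $m$ by $m$, and set
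$$
\begin{aligned}
\mathcal P&=\iint\nabla\varphi(x)\cdot K(x-y)\,\mathcal D_x\mathcal D_y\,dx\,dy,\\
\mathcal A&=\iint\nabla\varphi(x)\cdot K(x-y)\,\big(\varphi(y)-\langle f,\varphi\rangle\big)\,\mathcal D_x\mathcal D_y\,dx\,dy.
\end{aligned}
$$
The series of $\rho$ in (3.5) is
$$
\partial_tY-\int\Delta\varphi(x)\,\delta_xY\,dx-\epsilon\mathcal AY-(1-\epsilon\mathcal E)\mathcal PY+\langle\partial_tf-\Delta f,\varphi\rangle Y.\tag{4.2}
$$
We have
$$
Y^{-1}\mathcal D_x\mathcal D_yY=\delta_x\delta_yW+(f(x)+\delta_xW)(f(y)+\delta_yW).
$$
Hence $\mathcal PY=YJ$, and $Y^{-1}\mathcal AY$ is the series of $\sum_{i\ne j}Q_j\mathcal B_{ij}(G_S+\Psi_S^{ij})$. Moreover, $\mathcal E(YJ)=Y(\mathcal EJ+J\mathcal EW)$. Therefore (4.2) equals $Y$ times the series of $(e_m)$. ∎

### 4.2 Estimates for clusters

For a function of $x_S$, let $D=\sum_{i\in S}\nabla_i$ be the derivative under simultaneous translation of all variables. It commutes with $\Delta$, with $\mathcal B_{ij}$, and with integration in one variable. We write $g=O_{\mathcal X}(c)$ and $R=O_{\mathcal Y}(c)$ if, for every multi-index $\gamma$,
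$$
\|D^\gamma g\|_{L^\infty(I;L^2)}+\|\nabla D^\gamma g\|_{L^2(I;L^2)}\le C_\gamma c,\qquad
\|D^\gamma R\|_{L^2(I;H^{-1})}\le C_\gamma c,
$$
respectively. By Lemma 3.2, $f=O_{\mathcal X}(1)$.

**Lemma 4.2.** *Let $A,A'$ be disjoint. Suppose that $g(x_A)$ and $g'(x_{A'})$ are $O_{\mathcal X}(1)$, and that $R(x_{A'})$ is $O_{\mathcal Y}(1)$.*

1. *We have $gg'=O_{\mathcal X}(1)$, $gR=O_{\mathcal Y}(1)$, and $Q_jR=O_{\mathcal Y}(1)$ for $j\in A'$.*
2. *If $i,j\in A$ are distinct, then $\int\mathcal B_{ij}g\,dx_j=O_{\mathcal Y}(1)$.*
3. *If $i\in A$ and $j\in A'$, then $\mathcal B_{ij}(gg')=O_{\mathcal Y}(1)$.*

*Proof.* By the Leibniz rule, it suffices to consider $\gamma=0$. Part (1) is immediate. Part (2) follows from Lemma 3.1(2). If $T=\infty$, the operator annihilates constants, so we first subtract the mean of $g$ and use Poincaré's inequality.

For (3), $\mathcal B_{ij}(gg')$ is a sum of terms $k(x_i-x_j)\,q\,g'$. Here $k$ is bounded in $H^{-1}$, and $q$ is either $g$ or a component of $\nabla_ig$. Only the latter occurs if $T=\infty$, so $q$ is bounded in $L^2(I;L^2)$.

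Write $k=k_0+\operatorname{div}k_1$, with $k_0,k_1$ bounded in $L^2$. Let $D_{A'}=\sum_{\ell\in A'}\nabla_\ell$. This operator does not act on $q$. Integration by parts therefore gives, for a test function $U$,
$$
\int U\,k(x_i-x_j)\,qg'=\int q\,\big\{k_0(x_i-x_j)Ug'+k_1(x_i-x_j)\cdot D_{A'}(Ug')\big\}.\tag{4.3}
$$
In the coordinates $x_j$ and $(x_\ell-x_j)_{\ell\in A'\setminus j}$, the operator $D_{A'}$ is the gradient in $x_j$. The Sobolev embedding for Hilbert-valued functions thus gives
$$
\sup_{x_j}\|g'(x_j,\cdot)\|\le C\sum_{|\gamma|\le d}\|D^\gamma g'\|.
$$
For $h\in L^2(\mathbb T^d)$, we also have
$$
\|h(x_i-x_j)\,qg'\|\le\|h\|\,\|q\|\sup_{x_j}\|g'(x_j,\cdot)\|.
$$
Apply these two bounds to $g'$ and $Dg'$. They show that (4.3) is at most
$$
C\|U\|_{H^1}\|q\|\sum_{|\gamma|\le d+1}\|D^\gamma g'\|,
$$
which proves (3). ∎

### 4.3 The towers

For $\lambda\in[0,1]$ and $|S|=m$, define $\mathcal L_m=\Delta+\lambda\sum_{i\ne j}\mathcal B_{ij}+\mathcal C_f$, where
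$$
\mathcal C_\phi g=-\lambda\sum_{i\ne j\in S}\phi_j\int\mathcal B_{ij}g\,dx_j
+\sum_{i\in S}\int\mathcal B_{i*}\big(\phi_*\,g(x_S)+\phi_i\,g(x_{(S\setminus i)\cup*})\big)\,dx_*.
$$
The two terms containing $\lambda$ add up to $\lambda\sum Q_j\mathcal B_{ij}$. Hence $\mathcal L_m$ preserves the space of symmetric centered functions.

**Lemma 4.3.** *Let $R=O_{\mathcal Y}(1)$ be symmetric and centered. The solution of $\partial_tg=\mathcal L_mg+R$, $g(0)=0$, is symmetric and centered, and it is $O_{\mathcal X}(1)$ uniformly in $\lambda$.*

*Proof.* We solve this linear parabolic equation in the invariant subspace just described. Lemma 3.1(2) gives
$$
\|\mathcal C_\phi g\|_{H^{-1}}\le\|\phi\|_{C^1}(\delta\|\nabla g\|+C_{\delta,m}\|g\|).
$$
Together with Lemma 3.1(1), this yields
$$
\langle g,\mathcal L_mg\rangle\le-\tfrac12\|\nabla g\|^2+C\|g\|^2.
$$
If $\operatorname{div}K=0$, then $\langle g,\mathcal C_1g\rangle=0$ for centered $g$. By Lemma 3.2 and Poincaré's inequality, we may then take $C=0$ after a finite time. Gronwall's lemma gives the bound for $\gamma=0$ in both cases.

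The function $D^\gamma g$ satisfies the same equation. Its source is $D^\gamma R$ plus a linear combination of terms $\mathcal C_{\partial^\beta f}D^{\gamma-\beta}g$ with $\beta\ne0$. Induction on $|\gamma|$ completes the proof. ∎

**Proposition 4.4.** *For fixed $\lambda\in[0,1]$, system (4.1) with $e=0$ has a formal solution $G_m=\sum_{k\ge0}\epsilon^kG_m^{[k]}$ with $G_1^{[0]}=f$ and*
$$
G_m^{[k]}=0\qquad\text{for }m>k+1.\tag{4.4}
$$
*For $k\ge1$, the coefficients vanish at $t=0$, are symmetric and centered, and are $O_{\mathcal X}(1)$ uniformly in $\lambda$.*

*Proof.* At order zero, (4.1) reduces to (1.2). At order $k\ge1$, it reads
$$
\partial_tG_m^{[k]}=\mathcal L_mG_m^{[k]}+\sum_{i=1}^m\int\mathcal B_{i*}G_{m+1}^{[k]}\,dx_*+R_m^{[k]},\tag{4.5}
$$
where $R_m^{[k]}$ involves only coefficients of order less than $k$. Assume the assertion for these orders.

Every term of $R_m^{[k]}$ is $O_{\mathcal Y}(1)$ by Lemma 4.2. It is also centered. Indeed, it is a divergence in $x_i$, the operator $Q_j$ centers $x_j$, and every other variable belongs to a centered factor.

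By induction, a factor with $a$ variables has order at least $a-1$. The products in $J_S$ have $m+1$ variables in total, so their order is at least $m-1$. The three terms in braces in (4.1) have order at least $m-2$, $m-1$ and $m-2$, and each is multiplied by $\epsilon$. Hence $R_m^{[k]}=0$ for $m>k+1$.

Thus (4.4) solves (4.5) for $m>k+1$. The remaining equations are solved in the order $m=k+1,k,\dots,1$, using Lemmas 4.2(2) and 4.3. ∎

We now set $\lambda=\epsilon=1/N$ and turn the truncated towers into a function of $N$ variables.

**Proposition 4.5.** *Fix $L\ge1$ and let $N\ge2L+2$. There is a symmetric function $\widehat F$ of mass one, with $\widehat F(0)=\mu_0$, that has the following properties.*

1. *For $m\le2L$, its $m$-th cumulant is $\widetilde G_m=\sum_{k\le L}\epsilon^kG_m^{[k]}$.*
2. *Its centered marginals solve (3.5) with $\rho_m=0$ for $m>2L+2$, and with $\rho_m=O_{\mathcal Y}(\epsilon^{\max(L,m/2)})$ otherwise.*

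*Proof.* By Proposition 4.4 and Lemma 4.2, $(\widetilde G_m)$ solves (4.1) with $e_m=O_{\mathcal Y}(\epsilon^{L+1})$. Define $\widetilde H_m$ from it as in Lemma 4.1. These functions are centered, and they solve (3.5) with source $O_{\mathcal Y}(\epsilon^{L+1})$.

A block of size $a$ contributes a factor $\epsilon^{\max(1,a-1)}\le\epsilon^{a/2}$. Hence $\widetilde H_m=O_{\mathcal X}(\epsilon^{m/2})$.

Define $\widehat F$ by (3.3), using $\widetilde H_m$ for $m\le2L$ and zero for $m>2L$. Then (1) holds. The equations with $m<2L$ are unchanged, and those with $m>2L+2$ read $0=0$. We estimate the other three by Lemma 4.2.

At $m=2L$, the omitted term contains $\widetilde H_{2L+1}$ and is $O_{\mathcal Y}(\epsilon^{L+1/2})$. At $m=2L+1$ and $m=2L+2$, only terms containing $H_{m-1}$ or $H_{m-2}$ remain. Once the last two sums of (3.5) are combined, each such term carries a factor $\epsilon$. It is therefore $O_{\mathcal Y}(\epsilon^{m/2})$. ∎

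## 5. Stability of the centered hierarchy

Let $\Lambda\ge1$ be a constant, to be chosen below. For an integer $M\ge0$ and $N\ge\Lambda M$, define weights by $\omega_0=1$ and
$$
\frac{\omega_{m+1}}{\omega_m}=\begin{cases}\Lambda,&m<M,\\[1mm] \dfrac{N-m}{m+1},&M\le m<N.\end{cases}
$$
Put
$$
\|H\|_{M,r}^2=\sum_{m=1}^N\omega_mr^m\|H_m\|^2.
$$
For $M=0$, we have $\omega_m=\binom Nm$.

We call $[s,t]\subset I$ *admissible* in either of two cases. Each case comes with constants $\kappa$ and $\theta$.

- **Short intervals:** $t-s\le\tau$. Here $\theta=2$, and $\kappa$ is fixed so that $\kappa^{-1}\le f\le\kappa$ on $I$.
- **Late intervals:** $\operatorname{div}K=0$ and $s\ge T_0$. Here $\theta=1$ and $\kappa=1+\zeta$. The time $T_0$ is chosen so that $\kappa^{-1}\le f\le\kappa$ and $\|f-1\|_{C^2}\le\zeta$ after $T_0$.

**Proposition 5.1.** *There are $\tau>0$, $\zeta\in(0,1)$ and $\Lambda\ge1$, independent of $M$, with the following property. Let $[s,t]$ be admissible, $r\in[1/(\theta\kappa),\kappa]$, and $N\ge N_0(M)$. Every symmetric centered solution $(H_m)_{m\le N}$ of (3.5) with $H_0=0$ satisfies*
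$$
\|H(t)\|_{M,r}^2\le\|H(s)\|_{M,\theta r}^2+C\int_s^t\sum_m\omega_m(\theta r)^m\|\rho_m\|_{H^{-1}}^2\,dt'.\tag{5.1}
$$

*Proof.* Put $a_m=\|H_m\|$ and $b_m^2=a_m^2+\|\nabla_1H_m\|^2$. Testing (3.5) with $H_m$ gives
$$
\frac12\frac d{dt}a_m^2+m\|\nabla_1H_m\|^2=\sum_{\ell=m-2}^{m+1}I_{m,\ell}+\langle H_m,\rho_m\rangle,
$$
where $I_{m,\ell}$ collects the interaction terms of (3.5) that contain $H_\ell$. We claim that
$$
I_{m,\ell}\le c_{m,\ell}\big\{\delta b_mb_\ell+C_\delta(a_mb_\ell+b_ma_\ell)\big\},\tag{5.2}
$$
with
$$
c_{m,m+1}=m(1-\epsilon m),\qquad c_{m,m}=m,\qquad c_{m,m-1}=c_{m,m-2}=\epsilon m^2.
$$

To see this, write
$$
\langle H_m,Q_j\mathcal B_{ij}\mathbf H^{ij}\rangle=\langle H_m,\mathcal B_{ij}\mathbf H^{ij}\rangle-\Big\langle\int H_mf_j\,dx_j,\ \mathcal B_{ij}\mathbf H^{ij}\Big\rangle.
$$
The first term on the right is estimated by parts (1) and (3) of Lemma 3.1, and the second by part (2). Part (2) also applies to all terms integrated in $x_*$. Among these, the two terms containing $H_{m-1}$ have combined coefficient $-\epsilon m$. Counting terms gives (5.2). Except for $\langle H_m,\mathcal B_{ij}H_m\rangle$, all terms are bounded in absolute value.

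The source satisfies
$$
|\langle H_m,\rho_m\rangle|\le\delta mb_m^2+C_\delta\|\rho_m\|_{H^{-1}}^2.
$$

Let $w_m=\omega_mz^m$, with $z$ in a fixed compact subset of $(0,\infty)$. Since $1-\epsilon m\le\omega_{m+1}/\omega_m\le N/(m+1)$, we have
$$
w_mc_{m,\ell}\le Cm\sqrt{w_mw_\ell},\tag{5.3}
$$
with $C$ independent of $M$ and $\Lambda$.

*Short intervals.* Take $\delta$ small. By (5.2), (5.3) and Young's inequality,
$$
\sum_mw_m\frac d{dt}a_m^2\le C_1\sum_mmw_ma_m^2+C\sum_mw_m\|\rho_m\|_{H^{-1}}^2
$$
for $z\in[1/(2\kappa),2\kappa]$. Choose $z(t')=2re^{-C_1(t'-s)}$. The derivative of the weights then cancels the first sum on the right. With $\tau=(\log2)/C_1$, we obtain (5.1).

*Late intervals.* Take $z=r\in[1/2,2]$. Let $I^\circ_{m,\ell}$ be $I_{m,\ell}$ with $f$ replaced by $1$. Each term of $I_{m,\ell}-I_{m,\ell}^\circ$ contains a factor $f-1$. Lemma 3.1 and (5.3) therefore give
$$
\sum_{m,\ell}w_m|I_{m,\ell}-I_{m,\ell}^\circ|\le C\zeta\sum_mmw_mb_m^2.
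$$

The constant $1$ solves (1.2). For this reference density, (3.3) is an orthogonal decomposition, and the interaction in (3.1) is antisymmetric. Hence $\sum_{m,\ell}\binom NmI_{m,\ell}^\circ=0$ for every symmetric centered sequence. The $H_m$ can be scaled independently, so
$$
I_{m,m}^\circ=I_{m,m-2}^\circ=0,\qquad\binom NmI_{m,m+1}^\circ+\binom N{m+1}I_{m+1,m}^\circ=0.
$$

It remains to estimate $w_mI_{m,m+1}^\circ+w_{m+1}I_{m+1,m}^\circ$. For $m\ge M$, this equals $(1-r)w_mI_{m,m+1}^\circ$, and $|1-r|\le\zeta$. For $m<M$, (5.2) bounds it by
$$
C\big(\Lambda^{-1/2}+\epsilon M\Lambda^{1/2}\big)\,m\sqrt{w_mw_{m+1}}\,b_mb_{m+1}.
$$
Altogether,
$$
\sum_{m,\ell}w_mI_{m,\ell}\le C\big(\zeta+\Lambda^{-1/2}+\epsilon M\Lambda^{1/2}\big)\sum_mmw_mb_m^2.
$$
Poincaré's inequality gives $b_m^2\le2\|\nabla_1H_m\|^2$. Choose $\zeta$ small, $\Lambda$ large, and then $N_0(M)$ large. The diffusion absorbs the right side, and (5.1) follows. ∎

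Every interval $[0,t]\subset I$ can be divided into admissible intervals
$$
0=t_0<t_1<\dots<t_\nu=t,\tag{5.4}
$$
with $\nu$ bounded independently of $t$ and $N$.

## 6. Expansion of the correlation functions

### 6.1 The backward evolution

Let $\mathcal S_t$ be the solution operator of (3.1), and let $\mathcal U_t$ be its adjoint. Thus $\mathcal U_t$ is the Markov semigroup of (1.1).

**Lemma 6.1.** *Let $[s,t]$ be admissible.*

1. *We have $\|\mathcal S_{t-s}\mu_s/\mu_t\|_{L^2(\mu_t)}\le C$. Consequently, $\|\mathcal U_{t-s}v\|_{L^1(\mu_s)}\le C\|v\|_{L^2(\mu_t)}$.*
2. *If $v$ is symmetric of degree at most $n\le M$, then*
$$
\|\Pi_{>M}\mathcal U_{t-s}v\|_{L^2(\mu_s)}\le C_MN^{(n-M)/2}\|v\|_{L^2(\mu_t)}.
$$

*Proof.* (1) The centered marginals of $\mu_s$ are $(1,0,0,\dots)$. Subtract this sequence from the centered marginals of the solution. The difference has zero initial data, and it solves (3.5) with the two sources
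$$
\rho_1=-\epsilon\int\mathcal B_{1*}(f_1f_*)\,dx_*,\qquad\rho_2=\epsilon(Q_2\mathcal B_{12}+Q_1\mathcal B_{21})(f_1f_2).
$$
Both are $O_{\mathcal Y}(\epsilon)$. Apply (5.1) with $M=0$ and $r=\kappa$, and then (3.4). The second assertion follows from $\int|\mathcal U_{t-s}v|\,\mu_s\le\int|v|\,\mathcal S_{t-s}\mu_s$.

(2) Let $g=\Pi_{>M}\mathcal U_{t-s}v$. Let $H$ be the centered marginals of the solution of (3.1) that equals $g\mu_s$ at time $s$. Then $H_m(s)=0$ for $m\le M$. For $m\ge M$, we have $\omega_m=\Lambda^M\binom Nm/\binom NM$. Hence (3.4) gives
$$
\|H(s)\|_{M,1/\kappa}\le C_MN^{-M/2}\|g\|_{L^2(\mu_s)}.
$$
By (5.1) with $r=1/(\theta\kappa)$, a bound of the same form holds for $\|H_m(t)\|$ when $m\le n$. Using (3.4) again,
$$
\|g\|_{L^2(\mu_s)}^2=\int v\,\mathcal S_{t-s}(g\mu_s)\le C_MN^{(n-M)/2}\|v\|_{L^2(\mu_t)}\|g\|_{L^2(\mu_s)}.\qquad∎
$$

Part (1) loses integrability. For bounded functions, the next lemma recovers it.

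**Lemma 6.2.** *Let $\mu$ be a product probability measure, let $|u|\le1$, and let $P\in L^2(\mu)$ have degree at most $M$. Then*
$$
\|\Pi_{>M}u\|_{L^2(\mu)}^2\le C_M\|u-P\|_{L^1(\mu)},
$$
*where $C_M$ depends only on $M$.*

*Proof.* Let $E_i$ be expectation in the $i$-th variable. The standard noise operator $\mathcal T=\prod_i\frac12(1+E_i)$ is a contraction on $L^\infty$, and it multiplies the component of degree $\ell$ by $2^{-\ell}$. Put
$$
Z=\prod_{k=0}^M(1-2^k\mathcal T).
$$
This operator is self-adjoint and vanishes on degrees at most $M$. On higher degrees, its eigenvalues are at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Therefore
$$
\tfrac14\|\Pi_{>M}u\|_{L^2(\mu)}^2\le\int u\,Zu\,d\mu=\int(u-P)\,Zu\,d\mu\le\prod_{k=0}^M(1+2^k)\,\|u-P\|_{L^1(\mu)}.\qquad∎
$$

**Proposition 6.3.** *For all positive integers $m,\sigma$, there are $M\ge m$ and $C$ with the following property. Let $v$ be symmetric of degree at most $m$, with $|v|\le1$. For a partition (5.4), the functions $u_j=\mathcal U_{t-t_j}v$ satisfy*
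$$
\|\Pi_{>M}u_j\|_{L^2(\mu_{t_j})}\le CN^{-\sigma},\qquad0\le j\le\nu.
$$

*Proof.* We use downward induction on $j$, for all $\sigma$ simultaneously. The case $j=\nu$ is trivial. By the maximum principle, $|u_j|\le1$ for every $j$.

The induction hypothesis with exponent $2\sigma$ gives $u_j=P+q$, where $P$ is symmetric of degree at most some $M_1$, and
$$
\|P\|_{L^2(\mu_{t_j})}\le1,\qquad\|q\|_{L^2(\mu_{t_j})}\le CN^{-2\sigma}.
$$
Put $M=M_1+4\sigma$ and $P'=\Pi_{\le M}\mathcal U_{t_j-t_{j-1}}P$. Apply Lemma 6.1(2) to $P$ and Lemma 6.1(1) to $q$. This gives
$$
\|u_{j-1}-P'\|_{L^1(\mu_{t_{j-1}})}\le CN^{-2\sigma}.
$$
Lemma 6.2 yields the assertion at $j-1$. Since $\nu$ is bounded, a single pair $M,C$ works for all $j$ and $t$. ∎

### 6.2 The remainder

**Theorem 6.4.** *Let $G_m^{[k]}$ be the coefficients of Proposition 4.4 with $\lambda=1/N$. For every $m\ge1$ and $n\ge0$,*
$$
\sup_{t\in I}\Big\|G_{N,m}(t)-\sum_{k=0}^nN^{-k}G_m^{[k]}(t)\Big\|_{L^1}\le C_{m,n}N^{-n-1}.
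$$

*Proof.* Take $M$ from Proposition 6.3 with $\sigma=n+1$. Choose an integer $L\ge M/2+\sigma$, and let $\widehat F$ be given by Proposition 4.5.

Let $\varphi$ be a function of $m$ variables with $|\varphi|\le1$, and let $v$ be its symmetrization in $N$ variables. Since $F_N(0)=\widehat F(0)$, telescoping along (5.4) gives
$$
\int\varphi\,\big(F_{N,m}(t)-\widehat F_m(t)\big)=\sum_{j=1}^\nu\int u_jV_j,\qquad
V_j=\mathcal S_{t_j-t_{j-1}}\widehat F(t_{j-1})-\widehat F(t_j).
$$
The centered marginals of $V_j$ are the values at $t_j$ of a solution of (3.5). This solution has $H_0=0$, zero data at $t_{j-1}$, and source $-\rho$.

We apply Proposition 5.1 twice. First take weight index $0$ and $r=\kappa$. The bound $\rho_\ell=O_{\mathcal Y}(\epsilon^{\ell/2})$ and (3.4) give
$$
\|V_j/\mu_{t_j}\|_{L^2(\mu_{t_j})}\le C.
$$
Next take weight index $2L+2$. Since $\rho_\ell=O_{\mathcal Y}(\epsilon^L)$, the centered marginals of $V_j$ of rank at most $M$ have norm at most $CN^{-L}$. By (3.4),
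$$
\|\Pi_{\le M}(V_j/\mu_{t_j})\|_{L^2(\mu_{t_j})}\le CN^{M/2-L}\le CN^{-\sigma}.
$$

Split $u_j=\Pi_{\le M}u_j+\Pi_{>M}u_j$. The two estimates and Proposition 6.3 give $|\int u_jV_j|\le CN^{-\sigma}$. Hence
$$
\|F_{N,m}-\widehat F_m\|_{L^1}\le CN^{-\sigma},
$$
and the same bound holds for all lower marginals.

By Möbius inversion of (1.3), a cumulant is a finite linear combination of tensor products of marginals. Therefore $\|G_{N,m}-\widetilde G_m\|_{L^1}\le CN^{-\sigma}$. The terms of $\widetilde G_m$ with $k>n$ are $O(N^{-\sigma})$ by Proposition 4.4. ∎

*Proof of Theorem 2.1.* Take $n=m-2$ in Theorem 6.4. By (4.4), the sum vanishes. ∎

### 6.3 Marginals of growing size

*Proof of Theorem 2.2.* On an admissible interval, consider the positive operator $h\mapsto\mathcal S_{t-s}(h\mu_s)/\mu_t$. It is a contraction from $L^1(\mu_s)$ to $L^1(\mu_t)$. By positivity and Lemma 6.1(1), it is bounded from $L^\infty$ to $L^2(\mu_t)$. The Riesz–Thorin theorem shows that it is bounded from $L^a(\mu_s)$ to $L^b(\mu_t)$ whenever $1-1/b=(1-1/a)/2$. Starting from $h=1$ and iterating along (5.4) proves the first assertion, for some $p\in(1,2]$.

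Fix $t$ and write $h_k=F_{N,k}/f^{\otimes k}$. In the rest of the proof, norms and expectations refer to products of $f$. For two blocks $\xi,\xi'$ of $\ell\le N/2$ variables each, put
$$
\Gamma_\ell(\xi,\xi')=h_{2\ell}(\xi,\xi')-h_\ell(\xi)-h_\ell(\xi')+1.
$$
Let $p'$ be conjugate to $p$, and let $\psi(\xi,\xi')\in L^{p'}$. Let $\psi^\circ$ be obtained by subtracting the conditional mean in each block in turn, so that $\|\psi^\circ\|_{p'}\le4\|\psi\|_{p'}$.

Choose disjoint blocks $\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'$, where $n=\lfloor N/(2\ell)\rfloor$. By exchangeability,
$$
E[\Gamma_\ell\psi]=E\Big[h_N\,\frac1{n^2}\sum_{a,b=1}^n\psi^\circ(\xi_a,\xi_b')\Big].
$$
The Marcinkiewicz–Zygmund inequality, applied in $a$ and then in $b$, bounds the $L^{p'}$ norm of the double sum by $Cn\|\psi\|_{p'}$. Thus $\|\Gamma_\ell\|_p\le C\ell/N$.

Now let $k\le N$ be a power of two. Repeated bisection gives
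$$
h_k-1=\sum_{i=1}^k\big(h_1(x_i)-1\big)+\sum_{\ell=1,2,4,\dots,k/2}\ \sum_{a=1}^{k/(2\ell)}\Gamma_\ell^{(a)}.
$$
For fixed $\ell$, the $\Gamma_\ell^{(a)}$ are independent copies of $\Gamma_\ell$ with mean zero. Theorem 6.4 gives $\|h_1-1\|_1\le C/N$. For independent variables $Y_a$ with mean zero, the von Bahr–Esseen inequality states that $E|\sum Y_a|^p\le2\sum E|Y_a|^p$. Since $p>1$, we obtain
$$
\|h_k-1\|_1\le C\frac kN+C\sum_{\ell=1,2,4,\dots,k/2}\Big(\frac k\ell\Big)^{1/p}\frac\ell N\le C\frac kN.
$$
For general $k\le N/2$, round $k$ up to a power of two and take a marginal. For $k>N/2$, the bound is trivial. ∎

## 7. Special case: vortex and Riesz interactions

Let $d=2$ and $K=\nabla^\perp\mathsf g$, where $\mathsf g$ is the Green function of the torus. Then $\operatorname{div}K=0$, and $K\in H^{-1}$ because $\mathsf g\in L^2$. Changing the viscosity only rescales time and multiplies $K$ by a constant.

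Since $\mathsf g\in\mathrm{BMO}$, the div–curl estimate of Coifman, Lions, Meyer and Semmes (1993) shows that $\mathcal B_{ij}:H^1\to H^{-1}$ is bounded and antisymmetric. Hence (3.1) has exactly one solution in $L^2_{\rm loc}(I;H^1)$, and $F_N$ does not depend on the regularization.

**Corollary 7.1.** *Consider the vortex model on $\mathbb T^2$ with any positive viscosity and any smooth positive initial density. For $2\le m\le N$ and $1\le k\le N$,*
$$
\sup_{t\ge0}\|G_{N,m}(t)\|_{L^1}\le C_mN^{1-m},\qquad
\sup_{t\ge0}\|F_{N,k}(t)-f(t)^{\otimes k}\|_{L^1}\le C\frac kN.
$$

More generally, let $\mathsf g_s$ be the periodic Riesz potential with singularity $|x|^{-s}$, and let $\mathbb J$ be an antisymmetric matrix. The kernel $\mathbb J\nabla\mathsf g_s$ is divergence free and satisfies (A) for $0<s<d/2$. The same uniform-in-time bounds therefore hold for it. This includes the conservative Coulomb flow in dimension three, and the super-Coulomb range $0<s<1$ in dimension two.

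The repulsive gradient kernel $-\nabla\mathsf g_s$ satisfies (A) for $0<s<d/2-1$. For it, the bounds hold on every bounded time interval. Gradient flows with Coulomb singularity and second-order systems are not covered by our assumptions.
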